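\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\ball}{\operatorname{Ball}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Approximability of Local Correlation Clustering\\ with Asymmetric Classification Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of Correlation Clustering with Asymmetric Classification Errors is a complete signed graph whose positive edges have weights in $[\alpha,1]$ and whose negative edges have weights at least $\alpha$. The $\ell_p$ objective asks for a clustering that minimizes the $\ell_p$ norm of the vector of disagreements at the vertices. The best known approximation ratio is $\tilde O((1/\alpha)^{1/2-1/(2p)})$, which matches the integrality gap of the natural relaxation. We determine the approximability of this problem, up to a polynomial, for every fixed $\alpha$ and every $p\in[1,\infty]$. We give an $O(\min\{p,\log^4(1/\alpha)\})$ approximation in time $n^{O(1/\alpha)}$; for the $\ell_2$ norm, the ratio is an absolute constant. We also prove that it is NP-hard to approximate the problem within $\Omega(\sqrt{q/\log q})$, where $q=\min\{p,\ln(1/\alpha)\}$. For the $\ell_\infty$ norm, our algorithm runs in time $n^{O(\log(1/\alpha))}$, and a variant achieves ratio $O((1/\alpha)^{\varepsilon})$ in time $n^{O(1/\varepsilon)}$.
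\end{abstract}

\section{Introduction}

In Correlation Clustering, introduced by Bansal, Blum, and Chawla~\cite{BBC}, a classifier labels pairs of objects as similar (positive) or dissimilar (negative), and each label carries a weight. We want a partition of the objects that contradicts the labels as little as possible. A partition \emph{disagrees} with a positive edge if it separates the endpoints, and with a negative edge if it keeps them together. The classical objective is the total weight of disagreements. It allows a few objects to bear most of the error, and so Puleo and Milenkovic~\cite{PM} proposed objectives that measure the error at each vertex.

\begin{definition}[Local Correlation Clustering]
Let $G=(V,E^+\cup E^-)$ be a weighted signed graph on $n$ vertices, and let $p\in[1,\infty]$. For a partition $\calP$ of $V$, let $\dis_v(\calP)$ be the weight of the edges at $v$ with which $\calP$ disagrees. The $\ell_p$ objective is to minimize $\|\dis(\calP)\|_p$.
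\end{definition}

On unweighted complete graphs, the ratio $48$ of~\cite{PM} was lowered to $7$ by Charikar, Gupta, and Schwartz~\cite{CGS} and to $5$ by Kalhan, Makarychev, and Zhou~\cite{KMZ}. For $p=\infty$, Cao, Roche, and Su~\cite{CRS} obtained ratio $3$. On general weighted graphs, the ratios are $O(\sqrt n)$ for $p=\infty$~\cite{CGS} and $\tilde O(n^{1/2-1/(2p)})$ for finite $p$~\cite{KMZ}. The known hardness factors for $p=\infty$ are $4/3$ on unweighted complete graphs and $2$ on general graphs; see~\cite{RSDON} for a recent account.

Jafarov, Kalhan, Makarychev, and Makarychev~\cite{JKMM20} proposed a model that lies between these two extremes. We state it with the weights rescaled.

\begin{definition}[Asymmetric Classification Errors]
The graph is complete, positive edges have weights in $[\alpha,1]$, and negative edges have weights in $[\alpha,\infty)$.
\end{definition}

An instance for $\alpha$ is also an instance for every smaller value, so we assume that $\alpha\le 1/2$. The authors of~\cite{JKMM20} gave a $(3+2\ln(1/\alpha))$ approximation for $p=1$. In~\cite{JKMM21}, they gave an $O((1/\alpha)^{1/2-1/(2p)}\log(1/\alpha))$ approximation for every $p$. They also showed that the natural convex relaxation has integrality gap $\Omega((1/\alpha)^{1/2-1/(2p)})$. This leaves open whether the polynomial loss in $1/\alpha$ is inherent in the problem, and whether any loss is necessary when $\alpha$ is a constant.

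\paragraph{Our Contributions.}
We answer both questions. Our main result removes the polynomial loss for all $p$.

\begin{theorem}\label{thm:main}
For every $p\in[1,\infty]$, the $\ell_p$ objective in the Asymmetric Classification Errors model has a randomized $O(\min\{p,\log^4(1/\alpha)\})$ approximation algorithm with expected running time $n^{O(1/\alpha)}$.
\end{theorem}

The hidden constants are absolute. Thus, when $p$ is bounded, the ratio does not depend on $\alpha$. For $p=2$, the previous ratio was $\tilde O((1/\alpha)^{1/4})$.

\begin{corollary}
There is an absolute constant $C$ such that, for every fixed $\alpha$, the $\ell_2$ objective has a polynomial-time $C$ approximation algorithm.
\end{corollary}

For $p=\infty$, the previous ratio was $\tilde O(\sqrt{1/\alpha})$. Here our algorithm is much faster, and it improves on~\cite{JKMM21} even when the running time may not depend on $\alpha$.

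\begin{theorem}\label{thm:minmax}
The $\ell_\infty$ objective has an $O(\log^4(1/\alpha))$ approximation algorithm with expected running time $n^{O(\log(1/\alpha))}$. For every fixed $\varepsilon\in(0,1)$, it has an $O((1/\alpha)^\varepsilon)$ approximation algorithm with expected running time $n^{O(1/\varepsilon)}$.
\end{theorem}

Next, we show that both terms of the minimum in Theorem~\ref{thm:main} are necessary, up to their exponents.

\begin{theorem}\label{thm:hard}
There are constants $c,q_0>0$ with the following property. Fix $\alpha$ and $p\in[1,\infty]$ such that $q=\min\{p,\ln(1/\alpha)\}\ge q_0$. Then it is NP-hard to approximate the $\ell_p$ objective within a factor of $c\sqrt{q/\ln q}$, even if all weights lie in $[\alpha,1]$.
\end{theorem}

Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the best polynomial-time ratio for fixed $\alpha$ and $p$ is
\[
\big(\min\{p,\ \log(1/\alpha)\}\big)^{\Theta(1)}
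\]
once the minimum exceeds a constant. We do not determine the exponent. Also, unlike the running time in~\cite{JKMM21}, the running time in Theorem~\ref{thm:main} grows with $1/\alpha$. Under the Unique Games Conjecture, some growth is unavoidable for the ratio $O(p)$. Indeed, for $p=1$ and $\alpha=1/\mathrm{poly}(n)$, the model contains Multicut~\cite{DEFI}, which then has no constant-factor approximation~\cite{CKKRS}.

We use two relaxations. The first one adapts the cluster LP of Cao et al.~\cite{CCLLNV} to the $\ell_p$ objective. For the classical objective, that LP has recently been applied to bounded and pseudometric weights~\cite{GS,FLL}. To keep our version small, we show that the perceptron algorithm~\cite{Nov} finds the important vertices of any cluster from $O(1/\alpha)$ hints. The rounding is in the style of Kleinberg and Tardos~\cite{KT}. The second relaxation is a lifting in the spirit of Lov\'asz and Schrijver~\cite{LS}; hierarchies were introduced to Correlation Clustering in~\cite{CLN}. We round it with the exponential shifts of Miller, Peng, and Xu~\cite{MPX}, together with a recursive rule for breaking near ties. Our hardness proof decodes functions of low sensitivity, as in the work of Austrin, Guruswami, and H\aa stad~\cite{AGH}, and it adapts Nisan's bound on certificate complexity~\cite{Nis}.

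\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:relax} presents the relaxations. Section~\ref{sec:technique} states our partitioning theorem, and Section~\ref{sec:algo} proves Theorems~\ref{thm:main} and~\ref{thm:minmax}. Section~\ref{sec:scheme} describes the partitioning scheme, and Section~\ref{sec:proof} analyzes it. Appendix~\ref{app:moment} contains a moment bound, and Appendix~\ref{app:hard} proves Theorem~\ref{thm:hard}.

\section{Convex Relaxations}\label{sec:relax}

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and we let $X^+=\max(X,0)$. Let $w^+(v,S)$ and $w^-(v,S)$ be the weights of the positive and negative edges from $v$ to a set $S$. Let $\deg(v)=w^+(v,V)$. We denote the optimal cost by $\OPT$.

Instances with $\OPT=0$ are easy to recognize, and all others have $\OPT\ge\alpha$. We speak of optimal solutions to convex programs, but feasible solutions within a factor of $2$ of the optimum suffice. The $\ell_p$ norms with $p\ge\ln n$ agree up to a factor of $e$, so we never need a finite exponent above $\ln n$.

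\subsection{A Cluster Relaxation}

Fix a clustering, and let $o_v$ be its disagreement at $v$. We call $v$ \emph{firm} if $o_v<\deg(v)/10$. A set $Q$ is a \emph{core} of a cluster $C$ if
\begin{enumerate}
\item[(i)] $Q$ contains every firm vertex of $C$, and
\item[(ii)] $w^+(v,C)>\deg(v)/4$ for every $v\in Q$.
\end{enumerate}

\begin{lemma}\label{lem:cores}
In time $n^{O(1/\alpha)}$, we can compute a list $\calQ$ of sets that contains a core of every cluster of every clustering.
\end{lemma}

\begin{proof}
If $C$ has no firm vertex, then $\varnothing$ is a core. Otherwise $s=|C|\ge2$, because a vertex in a singleton cluster has $o_v=\deg(v)$. Since the graph is complete, a firm $v\in C$ satisfies $\alpha(s-1)\le\deg(v)+o_v$. Hence it belongs to $U_s=\{v:\deg(v)\ge\alpha s/3\}$.

For $v\in U_s$, let $a_v\in\mathbb R^V$ have entry $w_{uv}/\deg(v)$ at each positive neighbor $u$, and $0$ elsewhere. Then
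\[
\langle a_v,\one_C\rangle=\frac{w^+(v,C)}{\deg(v)},\qquad \|a_v\|_2^2\le\frac1{\deg(v)}\le\frac3{\alpha s}.
\]
For $y\in\mathbb R^V$, let $Q_s(y)=\{v\in U_s:\langle a_v,y\rangle\ge1/2\}$. Start with $y=0$, and let $\gamma=\alpha s/12$. If $Q_s(y)$ violates (i) at $v$, then $\langle a_v,\one_C-y\rangle\ge1/4$, and we add $\gamma a_v$ to $y$. If it violates (ii) at $v$, then $\langle a_v,y-\one_C\rangle\ge1/4$, and we subtract $\gamma a_v$ from $y$. Either step decreases $\|y-\one_C\|_2^2$ by at least
\[
\frac\gamma2-\frac{3\gamma^2}{\alpha s}=\frac{\alpha s}{48}.
\]
This quantity starts at $s$, so we reach a core within $48/\alpha$ steps. We let $\calQ$ consist of $\varnothing$ and the sets $Q_s(y)$, for all $s\le n$ and all sequences of at most $48/\alpha$ steps.
\end{proof}

For each $Q\in\calQ$, the relaxation has a variable $x_Q$, the number of clusters with core $Q$. It also has a vector $z_Q\in\mathbb R^V$, the sum of the indicator vectors of these clusters. Write $\chi=\one\{v\in Q\}$ and define
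\[
\phi_{Q,v}(x,z)=\sum_{u:uv\in E^-}w_{uv}(z_u+z_v-x)^+
+\sum_{u:uv\in E^+}w_{uv}\,|z_u-\chi x|+\deg(v)\,|z_v-\chi x|.
\]
We abbreviate $\phi_{Q,v}(x_Q,z_Q)$ to $\phi_{Q,v}$. For finite $p$, our first relaxation is
\begin{equation}\tag{C}\label{C}
\begin{array}{ll}
\text{minimize}&\displaystyle\sum_v\,(A_v^p+B_v^p),\quad\text{where } A_v=\sum_Q\phi_{Q,v}\ \text{ and }\ B_v^p=\sum_Q x_Q\Big(\frac{\phi_{Q,v}}{x_Q}\Big)^p,\\[3ex]
\text{subject to}&\displaystyle\sum_Q z_{Q,v}=1\ \text{ for all }v,\qquad 0\le z_{Q,v}\le x_Q\le n\ \text{ for all }Q,v.
\end{array}
\end{equation}
Terms with $x_Q=0$ are zero. The function $\phi_{Q,v}$ is convex and positively homogeneous in $(x,z)$. So is $x(\phi_{Q,v}/x)^p$, which is the perspective of a convex function. Thus~\eqref{C} is a convex program, and both functions are subadditive.

\begin{lemma}\label{lem:C}
The value of~\eqref{C} is at most $2(81\,\OPT)^p$.
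\end{lemma}

\begin{proof}
Take an optimal clustering, and choose a core $Q(C)\in\calQ$ for each cluster $C$. Give $x_Q$ and $z_Q$ their intended values. By subadditivity, both $A_v$ and $B_v$ are at most $\Phi_v=\sum_C\phi_{Q(C),v}(1,\one_C)$. Summed over $C$, the first term of $\phi$ is the negative disagreement at $v$.

If $v$ is firm, then by (i) and (ii) we have $v\in Q(C)$ exactly when $v\in C$. So the second terms sum to twice the positive disagreement at $v$, and the third terms vanish. Thus $\Phi_v\le2o_v$.

If $v$ is not firm, then $\deg(v)\le10o_v$. By (ii), $v\in Q(C)$ for at most three clusters $C$. So the second terms sum to at most $4\deg(v)$, and so do the third terms. Thus $\Phi_v\le81o_v$.
\end{proof}

\subsection{A Lifted Metric Relaxation}

Fix an integer $L$. A \emph{node} $\sigma$ is a sequence of $|\sigma|\le L$ ordered pairs of distinct vertices. The \emph{root} is the empty sequence $\varnothing$. If $|\sigma|<L$, then the \emph{children} of $\sigma$ are the nodes $\sigma(a,b)$ obtained by appending one pair.

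Each node has a variable $\mu_\sigma$ and a pseudometric $x^\sigma$ on $V$, with $\mu_\varnothing=1$ and $0\le x^\sigma_{uv}\le\mu_\sigma$. For each child $\tau=\sigma(a,b)$ and all $u,v\in V$, we require
\begin{equation}\tag{L}\label{L}
\mu_\tau=x^\sigma_{ab},\qquad
\big|(x^\sigma_{ua}-x^\sigma_{ub})-(x^\sigma_{va}-x^\sigma_{vb})\big|\le2x^\tau_{uv}.
\end{equation}
These are $n^{O(L)}$ linear constraints. When $\mu_\sigma>0$, we define
\[
d_\sigma(u,v)=\frac{x^\sigma_{uv}}{\mu_\sigma},\qquad
y_v^\sigma=\sum_{u:uv\in E^+}w_{uv}\,d_\sigma(u,v)+\sum_{u:uv\in E^-}w_{uv}\,(1-d_\sigma(u,v)).
\]
One can think of $d_\sigma$ as the fractional solution conditioned on separating every pair in $\sigma$.

For finite $p$, we minimize $\sum_v\max_\sigma\mu_\sigma(y^\sigma_v)^p$, where terms with $\mu_\sigma=0$ are zero. Since $\mu_\sigma y^\sigma_v$ is linear in the variables, this objective is convex. For $p=\infty$, we minimize $\max_{v,\sigma}y_v^\sigma$ by binary search and linear programming.

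\begin{lemma}\label{lem:L}
The value of~\eqref{L} is at most $\OPT^p$ for finite $p$, and at most $\OPT$ for $p=\infty$.
\end{lemma}

\begin{proof}
Let $x_{uv}\in\{0,1\}$ indicate whether an optimal clustering separates $u$ and $v$. Set $\mu_\sigma=1$ if the clustering separates every pair in $\sigma$, and $\mu_\sigma=0$ otherwise. Set $x^\sigma=\mu_\sigma x$. If $\mu_\tau=0$, then the left side of the inequality in~\eqref{L} vanishes. If $\mu_\tau=1$, then the inequality follows from the triangle inequality. Whenever $\mu_\sigma=1$, the number $y^\sigma_v$ is the disagreement at $v$.
\end{proof}

\section{Partitioning with a Guarantee at Every Vertex}\label{sec:technique}

Whenever we use~\eqref{L}, we assume that $\alpha\le e^{-40}$, which affects only constants, and that $L\ge40$. We set
\begin{equation}\label{eq:param}
\Lambda=\ln\frac1\alpha,\qquad \Delta=\frac{\alpha^{20/L}}{10^6\Lambda},\qquad \eta=\Delta^2.
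\end{equation}
Then $\alpha\le\Delta\le1/100$. Given a feasible solution to~\eqref{L}, call a node $\sigma$ \emph{active} if $\mu_\sigma\ge\eta^{|\sigma|}$. The \emph{budget} of a vertex $v$ is
\[
T_v=\max\{y_v^\sigma:\sigma\text{ is active}\}.
\]

\begin{theorem}\label{thm:partition}
Given a feasible solution to~\eqref{L}, we can find in expected time $n^{O(L)}$ a partition $\calP$ such that
\begin{enumerate}
\item[(1)] every part has diameter at most $\Delta$ in $d_\varnothing$;
\item[(2)] for every vertex $v$, the positive edges at $v$ that are cut by $\calP$ have total weight $O(\alpha^{-40/L}\Lambda^4)\,T_v$.
\end{enumerate}
\end{theorem}

A standard random decomposition cuts each short edge with small probability. However, a vertex that lies near the boundary of a part may lose many short edges at once, and this is the source of the polynomial loss in~\cite{JKMM21}. Theorem~\ref{thm:partition} avoids the loss by using the conditioned metrics $d_\sigma$ to draw the boundaries.

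\section{Correlation Clustering via the Two Relaxations}\label{sec:algo}

\subsection{Small Values of $p$}

\begin{theorem}\label{thm:small}
For every finite $p$, we can find in time $n^{O(1/\alpha)}$ a random partition $\calP$ with $\E\|\dis(\calP)\|_p\lesssim p\cdot\OPT$.
\end{theorem}

The algorithm solves~\eqref{C} and discards all $Q$ with $x_Q=0$. It then defines
\[
S_Q=\{u:z_{Q,u}>\tfrac23x_Q\},\qquad r_v=\sum_{Q:\,v\in S_Q}x_Q,\qquad R=\{v:r_v<\tfrac14\}.
\]
The vertices of $R$ become singletons. Each $Q$ has an independent Poisson clock of rate $x_Q$. When this clock rings, the unclustered vertices of $S_Q$ form a new cluster. Only the first ring of each clock has an effect, so the process is easy to simulate.

The cost of the set $S_Q$ to a vertex $v$ is
\[
c_{Q,v}=\begin{cases}w^-(v,S_Q)+w^+(v,V\setminus S_Q),&\text{if }v\in S_Q,\\ w^+(v,S_Q),&\text{if }v\notin S_Q.\end{cases}
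\]

\begin{lemma}\label{lem:sets}
For every vertex $v$, the following statements hold.
\begin{enumerate}
\item[(a)] $\sum_Qx_Qc_{Q,v}\le3A_v$ and $\sum_Qx_Qc_{Q,v}^p\le(3B_v)^p$.
\item[(b)] If $r_v<1/2$, then $\deg(v)\le4A_v$.
\item[(c)] $w^+(v,R)\le12A_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to prove that $c_{Q,v}\le3\phi_{Q,v}/x_Q$. Scale so that $x_Q=1$, write $z=z_Q$, and let $\chi=\one\{v\in Q\}$. A negative edge $uv$ inside $S_Q$ has $z_u+z_v-1\ge1/3$, so three times the first term of $\phi$ pays for the negative edges. If $\one\{v\in S_Q\}=\chi$, then every positive edge $uv$ counted in $c_{Q,v}$ has $|z_u-\chi|\ge1/3$, and we use the second term. Otherwise $|z_v-\chi|\ge1/3$, and three times the third term pays for all positive edges at $v$.

(b) If $v\notin S_Q$, then $|z_{Q,v}-\chi x_Q|\ge z_{Q,v}/2$ for either value of $\chi$. The sum of $z_{Q,v}$ over these $Q$ is at least $1-r_v>1/2$. So the third terms contribute at least $\deg(v)/4$ to $A_v$.

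(c) By (b), we may assume that $r_v\ge1/2$. For each $u\in R$, the sets that contain $v$ but not $u$ have total rate at least $1/4$. Hence $w^+(v,R)/4\le\sum_Qx_Qc_{Q,v}\le3A_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $v\in R$, then $\dis_v=\deg(v)\le4A_v$. Suppose that $v\notin R$, and that $v$ is clustered at time $t$ by the clock of $Q^*$. A positive neighbor of $v$ is separated from it only if the neighbor lies outside $S_{Q^*}$, lies in $R$, or was taken earlier by a set that does not contain $v$. Therefore,
\[
\dis_v\le c_{Q^*,v}+12A_v+X,\qquad\text{where } X=\sum_{Q:\,v\notin S_Q}c_{Q,v}\,J_Q
\]
and $J_Q$ is the number of rings of $Q$ before time $t$.

For $S_Q\ni v$, we have $\Pr\{Q^*=Q\}=x_Q/r_v\le4x_Q$. Hence $\E\,c_{Q^*,v}^p\le4(3B_v)^p$. The time $t$ is exponential with rate $r_v\ge1/4$, and it is independent of the clocks that appear in $X$. Given $t$, the variables $J_Q$ are thus independent and Poisson, with means $tx_Q$. Lemmas~\ref{lem:moment} and~\ref{lem:sets}(a) give
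\[
\E[X^p\mid t]\le(6e\,tA_v)^p+2t\,p^{p-1}(3B_v)^p .
\]
We have $\E t\le4$ and $\E t^p\le4^p\,\Gamma(p+1)\le(4p)^p$. It follows that $(\E\dis_v^p)^{1/p}\lesssim p\,(A_v+B_v)$. By Jensen's inequality and Lemma~\ref{lem:C},
\[
\E\|\dis\|_p\le\Big(\sum_v\E\dis_v^p\Big)^{1/p}\lesssim p\,(\|A\|_p+\|B\|_p)\lesssim p\cdot\OPT.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:minmax}}

Solve~\eqref{L} and apply Theorem~\ref{thm:partition}. A negative edge inside a part has length at most $1/2$ in $d_\varnothing$. So the negative disagreement at $v$ is at most $2y_v^\varnothing\le2T_v$, and
\[
\|\dis(\calP)\|_p\lesssim\alpha^{-40/L}\Lambda^4\,\|T\|_p .
\]
For $p=\infty$, Lemma~\ref{lem:L} gives $\|T\|_\infty\le\OPT$. The choices $L=\lceil\Lambda\rceil$ and $L=\lceil80/\varepsilon\rceil$ prove Theorem~\ref{thm:minmax}.

Now let $p$ be finite. If $p\le\Lambda^4$, then Theorem~\ref{thm:main} follows from Theorem~\ref{thm:small}. Otherwise, take $L=\lceil\Lambda\rceil$. Every active node has $\mu_\sigma\ge\eta^L$, so $T_v^p\le\eta^{-L}\max_\sigma\mu_\sigma(y^\sigma_v)^p$. By Lemma~\ref{lem:L},
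\[
\|T\|_p\le\eta^{-L/p}\,\OPT=e^{O(\Lambda\ln\Lambda)/p}\,\OPT\lesssim\OPT.
\]
The ratio is therefore $O(\Lambda^4)$. This proves Theorem~\ref{thm:main}.\qed

\section{The Partitioning Scheme}\label{sec:scheme}

In our scheme, centers receive random shifts and compete for the vertices. When two centers $a$ and $b$ are nearly tied at a vertex $u$, we do not compare them at $u$ itself. We first partition the metric conditioned on separating $a$ from $b$. We then compare the centers at a representative of the part that contains $u$. By~\eqref{L}, this changes the difference of their scores very little. Near ties are rare, so the recursive calls that affect a given vertex form a subcritical branching process.

Call $v$ \emph{heavy} if $\deg(v)>2T_v/\eta$. The other vertices satisfy property~(2) of Theorem~\ref{thm:partition} in every partition. For each active node $\sigma$, fix a maximal set $N_\sigma$ of heavy vertices whose pairwise distances in $d_\sigma$ exceed $4\eta$. We call its elements \emph{centers}. A vertex is \emph{near} in $\sigma$ if it is within distance $5\eta$ of a center. In particular, all vertices within distance $\eta$ of a heavy vertex are near. Fix an order on $V$, and let $\lambda=\Delta/(240\Lambda)$.

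\medskip\noindent\textbf{Procedure} $\textsc{Partition}(\sigma)$, which returns a partition $\calP_\sigma$.
\begin{enumerate}
\item If $|\sigma|=L$, return the partition into singletons.
\item For each center $a\in N_\sigma$, draw an independent exponential variable $\xi_a$ with mean $\lambda$. The \emph{score} of $a$ at $u$ is $s_a(u)=\min(\xi_a,\Delta/8)-d_\sigma(u,a)$.
\item For each ordered pair of distinct centers with $d_\sigma(a,b)\le\Delta$, call $\textsc{Partition}(\sigma(a,b))$ with fresh randomness. Let $r_{ab}(u)$ be the first vertex in the part of $\calP_{\sigma(a,b)}$ that contains $u$. For all other pairs, let $r_{ab}(u)=u$.
\item Say that $b$ \emph{beats} $a$ at $u$ if $s_b(r_{ab}(u))-s_a(r_{ab}(u))>3\eta$.
\item Label each near vertex $u$ with the first center that no center beats at $u$. Vertices with the same label form a part. All remaining vertices become singletons.
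\end{enumerate}

We start at the root. Every node that we visit is active, since $\mu_{\sigma(a,b)}=\mu_\sigma d_\sigma(a,b)\ge\eta\mu_\sigma$.

For a near vertex $u$, let $K_t^\sigma(u)$ be the set of centers whose score at $u$ is within $t$ of the top score at $u$. The top score is at least $-5\eta$. Hence
\begin{equation}\label{eq:close}
a\in K^\sigma_{9\eta}(u)\quad\Longrightarrow\quad d_\sigma(u,a)\le\Delta/8+14\eta\le\Delta/2.
\end{equation}
So step~3 makes a recursive call for every pair of distinct centers in $K^\sigma_{9\eta}(u)$. Moreover, this set depends only on the shifts of the centers within distance $\Delta/2$ of $u$. Scores are $1$-Lipschitz, so for near vertices $u$ and $v$,
\begin{equation}\label{eq:shift}
d_\sigma(u,v)\le\eta\quad\Longrightarrow\quad K_t^\sigma(u)\subseteq K_{t+2\eta}^\sigma(v).
\end{equation}

\begin{lemma}\label{lem:stable}
Step~5 is well defined, and every part of $\calP_\sigma$ has diameter at most $\Delta$ in $d_\sigma$. Furthermore, suppose that $|\sigma|<L$ and that $u,v$ are near vertices with $d_\sigma(u,v)\le\eta$. If $u$ and $v$ lie in the same part of $\calP_{\sigma(a,b)}$ for all distinct $a,b\in K^\sigma_{7\eta}(v)$, then they lie in the same part of $\calP_\sigma$.
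\end{lemma}

\begin{proof}
We use induction from depth $L$ upward, and we omit the superscript $\sigma$. Consider a recursive call $\tau=\sigma(a,b)$. Dividing~\eqref{L} by $\mu_\sigma$, we see that the values of $s_b-s_a$ at $u$ and at $r_{ab}(u)$ differ by at most
\[
2\,d_\sigma(a,b)\,d_\tau(u,r_{ab}(u))\le2\Delta^2=2\eta.
\]
The same bound is trivial for pairs without a recursive call. Thus $b$ beats $a$ at $u$ if $s_b(u)-s_a(u)>5\eta$, and it does not if $s_b(u)\le s_a(u)$.

In particular, a top center at $u$ is unbeaten, and all unbeaten centers lie in $K_{5\eta}(u)$. With~\eqref{eq:close}, this proves the first statement. Also, every center $a$ that is beaten at $u$ is beaten by a member of $K_{5\eta}(u)$. Indeed, if $a\notin K_{5\eta}(u)$, then a top center beats it. Otherwise, any center that beats $a$ has a higher score and so lies in $K_{5\eta}(u)$.

Now suppose that $a$ is unbeaten at one of $u,v$ and beaten at the other. We can choose the center $b$ that beats it so that $a$ and $b$ both lie in $K_{5\eta}(u)\cup K_{5\eta}(v)\subseteq K_{7\eta}(v)$. Then $r_{ab}(u)=r_{ab}(v)$, so $b$ beats $a$ at both vertices. This is a contradiction. Hence $u$ and $v$ have the same unbeaten centers and receive the same label.
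\end{proof}

\section{Proof of Theorem~\ref{thm:partition}}\label{sec:proof}

Property~(1) follows from Lemma~\ref{lem:stable}. It remains to choose the shifts so that property~(2) holds at all heavy vertices.

\subsection{Counting Nearby Points}

Let $\kappa=1/(\alpha\eta)\le\alpha^{-3}$ and $M=2\alpha^{-6}$.

\begin{lemma}\label{lem:count}
The following statements hold in the metric $d=d_\sigma$ of every active node.
\begin{enumerate}
\item[(a)] For every $v$, at most $\kappa T_v$ vertices $u$ satisfy $\eta\le d(u,v)\le1-\eta$.
\item[(b)] If $u$ is heavy and $2\eta\le d(u,v)\le1/2$, then $T_u<|\ball(u,\eta)|\le\kappa T_v$.
\item[(c)] Every ball of radius $1/4$ contains at most $M$ centers.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The graph is complete, so each such $u$ contributes at least $\alpha\eta$ to $y^\sigma_v\le T_v$, whatever the sign of $uv$.

(b) The positive edges at $u$ that are longer than $\eta$ have weight at most $T_u/\eta$. Since $u$ is heavy, its other positive edges have weight greater than $T_u/\eta\ge T_u$. Each has weight at most $1$, which gives the first inequality. The second follows from (a).

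(c) Suppose that the ball contains at least two centers, and fix one of them, $a$. For every other center $b$ in the ball, (b) gives $T_a>0$ and $|\ball(b,\eta)|>T_b>T_a/\kappa$. The sets $\ball(b,\eta)$ are disjoint, and by (a) their union has at most $\kappa T_a$ vertices. So the ball contains at most $\kappa^2+1\le M$ centers.
\end{proof}

\subsection{The Recursive Calls That Affect a Vertex}

For a vertex $u$ and $t\in\{7\eta,9\eta\}$, we define a tree $\calT_t(u)$ of nodes. It contains the root. If it contains a node $\sigma$ with $|\sigma|<L$ in which $u$ is near, then it also contains $\sigma(a,b)$ for all distinct $a,b\in K_t^\sigma(u)$.

Let $m=\lceil1600\Lambda^2\rceil$. We call $u$ \emph{bad} if $\calT_{9\eta}(u)$ has more than $m$ nodes or has a node of depth $L$.

\begin{lemma}\label{lem:cost}
Let $v$ be heavy, and let $\beta_v$ be the number of bad vertices $u$ with $d_\varnothing(u,v)\le\eta$. The positive edges at $v$ that are cut by $\calP_\varnothing$ have weight at most $(m+1)T_v/\eta+\beta_v$.
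\end{lemma}

\begin{proof}
If $\calT_{7\eta}(v)$ has at most $m$ nodes, let $\calU$ be this whole tree. Otherwise, let $\calU$ be a subtree that contains the root and has $m+1$ nodes. The positive edges at $v$ that are longer than $\eta$ in some node of $\calU$ have total weight at most $(m+1)T_v/\eta$.

Let $uv$ be any other positive edge. Then $u$ and $v$ are near in every node of $\calU$, and~\eqref{eq:shift} gives $\calU\subseteq\calT_{9\eta}(u)$. Suppose that $u$ is not bad. Then $\calU$ has at most $m$ nodes, so it equals $\calT_{7\eta}(v)$, and it has no node of depth $L$. Applying Lemma~\ref{lem:stable} from the leaves of $\calU$ upward, we see that $u$ and $v$ lie in the same part of $\calP_\sigma$ for every $\sigma\in\calU$. So $uv$ is cut only if $u$ is bad, and its weight is at most $1$.
\end{proof}

\begin{lemma}\label{lem:bad}
Every vertex $u$ is bad with probability at most $3\alpha^{20}$.
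\end{lemma}

\begin{proof}
Let $\rho=9\eta/\lambda=2160\Lambda\Delta\le\alpha^{20/L}/100$. Consider a node $\sigma$ of depth less than $L$ in which $u$ is near. For the centers $a$ within distance $\Delta/2$ of $u$, consider the uncapped scores $\xi_a-d_\sigma(u,a)$. Let $X+1$ be the number of these scores that are within $9\eta$ of the largest one.

As in~\cite{MPX}, we have $\Pr\{X\ge j\}\le\rho^j$. To see this, condition on the $(j+1)$-st largest score and on the set of $j$ centers above it. The amounts by which these $j$ scores exceed that score are independent. By memorylessness, each amount stochastically dominates an exponential variable with mean $\lambda$. So all $j$ amounts are at most $9\eta$ with probability at most $\rho^j$.

Call $\sigma$ \emph{irregular} if one of these centers has $\xi_a>\Delta/8$. By Lemma~\ref{lem:count}(c), this has probability at most $Me^{-\Delta/(8\lambda)}=2\alpha^{24}$. Let $\calT'$ be the tree obtained from $\calT_{9\eta}(u)$ by deleting all descendants of irregular nodes. If $u$ is bad, then $\calT'$ has a node of depth $L$, has an irregular node, or has more than $m$ nodes.

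The number $Y$ of children of $\sigma$ in $\calT'$ is at most $X(X+1)$. It depends only on the shifts drawn at $\sigma$, and these are independent of the shifts drawn at other nodes. We have
\[
\E Y\le\sum_{j\ge1}2j\rho^j\le3\rho.
\]
So $\calT'$ has a node of depth $L$ with probability at most $(3\rho)^L\le\alpha^{20}$. The expected size of $\calT'$ is at most $2$, so it has an irregular node with probability at most $4\alpha^{24}\le\alpha^{20}$.

Finally, let $\theta=1/\sqrt m$ and $\bar Y=\min(Y,m)$. Then $\theta\bar Y\le\sqrt Y\le2X$. Using $e^x\le1+xe^x$ and $\rho\le1/100$, we get
\[
\E e^{\theta\bar Y}\le1+\theta\sum_{j\ge1}2j^2e^{2j}\rho^j\le e^{\theta/2}.
\]
Explore $\calT'$ in breadth-first order. Let $\bar Y_i$ be the value of $\bar Y$ at the $i$-th node, or $0$ if there is no such node. The bound above holds for $\bar Y_i$ conditioned on the earlier steps. If $\calT'$ has more than $m$ nodes, then $\bar Y_1+\dots+\bar Y_m\ge m$. By Markov's inequality, this has probability at most
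\[
e^{\theta m/2-\theta m}=e^{-\sqrt m/2}\le\alpha^{20}.\qedhere
\]
\end{proof}

\subsection{Handling All Vertices at Once}

We use the following theorem of Moser and Tardos~\cite{MT}. Consider finitely many events determined by independent variables. Suppose that each event has probability at most $1/(eM)$ and shares variables with at most $M$ events, counting itself. Then repeatedly resampling the variables of an event that occurs leads to an outcome that avoids all the events. The expected number of resamplings is at most the number of events.

From now on, distances and centers refer to the root. For each center $a$, we form one variable. It consists of $\xi_a$ and all the randomness used inside the calls to the children $(a,b)$. Let $\calE_a$ be the event that $\ball(a,5\eta)$ contains more than $T_a/\kappa^2$ bad vertices.

By~\eqref{eq:close}, the event $\calE_a$ depends only on the variables of centers within distance $\Delta/2+5\eta\le\Delta$ of $a$. By Lemma~\ref{lem:count}(c), it shares variables with at most $M$ events.

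If $a$ is the only center within distance $\Delta$ of $a$, then for every $u\in\ball(a,5\eta)$ the tree $\calT_{9\eta}(u)$ consists of the root alone. So this ball has no bad vertex. Otherwise, let $b$ be another center within distance $\Delta$ of $a$. Lemma~\ref{lem:count} gives $T_b<\kappa T_a$ and
\[
|\ball(a,5\eta)|\le\kappa T_a+|\ball(a,\eta)|\le\kappa T_a+\kappa T_b\le2\kappa^2T_a.
\]
By Lemma~\ref{lem:bad} and Markov's inequality,
\[
\Pr(\calE_a)\le2\kappa^4\cdot3\alpha^{20}\le6\alpha^8\le\frac1{eM}.
\]
We can therefore find, in expected time $n^{O(L)}$, shifts for which no event $\calE_a$ occurs.

Fix such shifts and a heavy vertex $v$. Let $a$ be a center with $d_\varnothing(v,a)\le4\eta$. Then $\beta_v\le T_a/\kappa^2$. If $\beta_v>0$, then, as shown above, there is another center $b$ within distance $\Delta$ of $a$. Since $d_\varnothing(a,b)>4\eta$, some $c\in\{a,b\}$ is at distance more than $2\eta$ from $v$. Lemma~\ref{lem:count}(b) gives $T_a\le\kappa T_c\le\kappa^2T_v$. Thus $\beta_v\le T_v$ in all cases. By Lemma~\ref{lem:cost}, the cut positive edges at $v$ have weight at most
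\[
\Big(\frac{m+1}{\eta}+1\Big)T_v\lesssim\alpha^{-40/L}\Lambda^4\,T_v .
\]
This completes the proof of Theorem~\ref{thm:partition}.\qed

\appendix

\section{A Moment Bound}\label{app:moment}

The following is a standard Rosenthal-type inequality. We include a proof for completeness.

\begin{lemma}\label{lem:moment}
Let $X=\sum_ic_iJ_i$ be a finite sum, where $c_i\ge0$ and the $J_i$ are independent Poisson variables with means $\nu_i$. For every $p\ge1$,
\[
\E X^p\le\Big(2e\sum_i\nu_ic_i\Big)^p+2p^{p-1}\sum_i\nu_ic_i^p.
\]
\end{lemma}

\begin{proof}
The case $p=1$ is immediate, so let $p>1$. A Poisson variable $J$ with mean $\nu$ satisfies $\E[Jf(J)]=\nu\,\E f(J+1)$. Hence
\[
\E X^p=\sum_i\nu_ic_i\,\E(X+c_i)^{p-1}.
\]
For $a,b\ge0$, we have $(a+b)^{p-1}\le e\,a^{p-1}+(pb)^{p-1}$; consider separately the cases $b\le a/(p-1)$ and $b>a/(p-1)$. Let $h=(\E X^p)^{1/p}$. Since $\E X^{p-1}\le h^{p-1}$, we obtain
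\[
h^p\le e\,h^{p-1}\sum_i\nu_ic_i+p^{p-1}\sum_i\nu_ic_i^p.
\]
One of the two terms on the right is at least $h^p/2$, and the lemma follows.
\end{proof}

\section{Hardness of Approximation}\label{app:hard}

In this section, we prove Theorem~\ref{thm:hard}. Since $\alpha$ is a constant, every pair of vertices has weight bounded away from zero. The reduction must therefore keep the clusters of the intended solution bounded in size, and still force their choices to be consistent.

A Label Cover instance consists of a bipartite graph $(\mathcal A,\mathcal B,\calE)$ without isolated vertices, alphabets $\Sigma=\{1,\dots,k\}$ and $\Gamma$, and maps $\pi_e:\Sigma\to\Gamma$ for $e\in\calE$. A labeling $\psi$ assigns labels from $\Sigma$ to $\mathcal A$ and labels from $\Gamma$ to $\mathcal B$. It satisfies an edge $e=(a,b)$ if $\pi_e(\psi(a))=\psi(b)$. We use the following consequence of the PCP theorem and parallel repetition.

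\begin{theorem}[\cite{Fei,Raz}]\label{thm:lc}
There is a constant $c_0$ such that the following holds for every fixed $\delta\in(0,1/2)$. It is NP-hard to distinguish satisfiable instances from instances in which every labeling satisfies less than a $\delta$ fraction of the edges, even when the degrees and alphabet sizes are at most $D=\delta^{-c_0}$.
\end{theorem}

Fix an integer $g\ge2$, and let $\delta=1/(2g^4)$ and $\varepsilon=1/(g+1)$.

\paragraph{Construction.}
Let $\calF$ be the family of subsets of $\Sigma$ that differ in at most $2g^2$ elements from some interval $\{i+1,\dots,k\}$ with $0\le i\le k$. Note that both $\varnothing$ and $\Sigma$ are such intervals. We have $|\calF|\le(k+1)^{2g^2+1}$.

The elements of $\mathcal A\cup\mathcal B$ are vertices of our graph, and we call them \emph{terminals}. For every edge $e=(a,b)\in\calE$ and every $X\in\calF$, we create a \emph{point} $(e,X)$. We identify $(e,\varnothing)$ with $a$ and $(e,\Sigma)$ with $b$. We join $a$ and $b$ by a negative edge of weight $1$.

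A \emph{star} with center $u_0$ and leaves $u_1,\dots,u_j$ is the following gadget. It has new vertices $u_0',\dots,u_j'$, positive edges $u_iu_i'$ of weight $1$ for $i\ge0$, and positive edges $u_0'u_i'$ of weight $\varepsilon$ for $i\ge1$. If each new vertex has disagreement less than $1$, then every $u_i'$ lies in the cluster of $u_i$. In that case, at most $g$ leaves are separated from the center.

Call a set $B\subseteq\Sigma$ \emph{small} if $1\le|B|\le g$. We add the following stars.
\begin{enumerate}
\item[(S1)] For every $e\in\calE$ and $X\in\calF$, a star with center $(e,X)$. Its leaves are all points $(e,X')$ such that $X'\in\calF$ differs from $X$ in exactly one element.
\item[(S2)] For every $a\in\mathcal A$, all (not necessarily distinct) edges $e_0,\dots,e_g$ at $a$, and all pairwise disjoint small sets $B_0,\dots,B_g$, a star with center $a$ and leaves $(e_i,B_i)$.
\item[(S3)] For every $b\in\mathcal B$, all (not necessarily distinct) edges $e_0,\dots,e_g$ at $b$, and all small sets $B_0,\dots,B_g$ whose images $\pi_{e_i}(B_i)$ are pairwise disjoint, a star with center $b$ and leaves $(e_i,\Sigma\setminus B_i)$.
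\end{enumerate}
Every remaining pair of vertices is a negative edge of weight $\alpha$.

A terminal \emph{owns} itself and the new vertices of its stars of type (S2) or (S3). An edge $e\in\calE$ owns its nonterminal points and the new vertices of its stars of type (S1). A terminal has at most $(D(k+1)^g)^{g+1}$ stars of type (S2) or (S3), and $k\le D=g^{O(1)}$. So each owner owns at most $W=2^{O(g^2\log g)}$ vertices, and $n\le3|\calE|W$. Let $K=6(g+1)DW$, and assume that $\alpha\le1/K$. Then all weights lie in $[\alpha,1]$.

\paragraph{The cost in the satisfiable case.}
Let $\psi$ satisfy all edges. We create one cluster for each terminal. For $e=(a,b)$, we put $(e,X)$ in the cluster of $b$ if $\psi(a)\in X$, and in the cluster of $a$ otherwise. Each new vertex $u_i'$ of a star joins the cluster of $u_i$.

This clustering agrees with all edges of weight $1$. Every star has at most one leaf separated from its center. For (S1) and (S2), this holds because $\psi(a)$ lies in at most one of several disjoint sets. For (S3), it holds because a separated leaf has $\psi(b)\in\pi_{e_i}(B_i)$.

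The cluster of a terminal contains only vertices owned by that terminal, its edges, or its neighbors. So it has at most $(2D+1)W\le\varepsilon/\alpha$ vertices. Every vertex therefore has disagreement at most $2\varepsilon$, and
\begin{equation}\label{eq:yes}
\OPT\le2\varepsilon\,(3|\calE|W)^{1/p}.
\end{equation}

\paragraph{The cost in the unsatisfiable case.}
Fix any clustering. Call an edge $e=(a,b)$ \emph{clean} if all vertices owned by $e$, $a$, or $b$ have disagreement less than $1$.

Let $B$ be a small set. We say that $B$ \emph{escapes} $a\in\mathcal A$ if $(e,B)$ is separated from $a$ for some edge $e$ at $a$. We say that $\pi_e(B)$ \emph{escapes} $b\in\mathcal B$ if $e$ is an edge at $b$ and $(e,\Sigma\setminus B)$ is separated from $b$. For each terminal $t$, choose a maximal family of pairwise disjoint sets that escape $t$, and let $I_t$ be its union. Every set that escapes $t$ meets $I_t$. If $t$ is an endpoint of a clean edge, then (S2) or (S3) shows that the family has at most $g$ members, and so $|I_t|\le g^2$.

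\begin{lemma}\label{lem:clean}
If $e=(a,b)$ is clean, then $\pi_e(I_a)\cap I_b\ne\varnothing$.
\end{lemma}

\begin{proof}
Let $f(X)$ be the cluster of $(e,X)$. The negative edge $ab$ has weight $1$, so $f(\varnothing)\ne f(\Sigma)$. By (S1), for each $X\in\calF$, at most $g$ of the single-element changes that stay in $\calF$ change the value of $f$.

Let $Z=\Sigma\setminus I_a\in\calF$. We first show that $f(Z)=f(\varnothing)$. Let $Z_i=Z\cap\{i+1,\dots,k\}$. For $i=0,\dots,k$, we construct a set $B_i\subseteq Z\cap\{1,\dots,i\}$ with
\[
|B_i|\le g\qquad\text{and}\qquad f(B_i\cup Z_i)=f(Z).
\]
Start with $B_0=\varnothing$. Given $B_i$, let $B'=B_i\cup(Z\cap\{i+1\})$, so that $B'\cup Z_{i+1}=B_i\cup Z_i$. If $|B'|\le g$, take $B_{i+1}=B'$. Otherwise $|B'|=g+1$. The set $B'\cup Z_{i+1}$ lies in $\calF$, and it stays in $\calF$ when we delete any element of $B'$, because $g^2+g+1\le2g^2$. One of these $g+1$ deletions does not change $f$. We make that deletion in $B'$ to obtain $B_{i+1}$.

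At the end, $f(B_k)=f(Z)$. If $f(Z)\ne f(\varnothing)$, then $B_k$ is a small set that escapes $a$ and misses $I_a$, which is impossible.

Thus $f(\Sigma\setminus I_a)=f(\varnothing)\ne f(\Sigma)$. Choose an inclusion-minimal set $B\subseteq I_a$ with $f(\Sigma\setminus B)\ne f(\Sigma)$. It is nonempty. By minimality, adding any element of $B$ to $\Sigma\setminus B$ changes $f$, so $|B|\le g$. Hence $\pi_e(B)$ escapes $b$, and it meets $I_b$.
\end{proof}

Label each terminal $t$ with a uniformly random element of $I_t$, or arbitrarily if $I_t$ is empty. By Lemma~\ref{lem:clean}, each clean edge is satisfied with probability at least $1/g^4$. Every labeling satisfies less than a $\delta=1/(2g^4)$ fraction of the edges, so fewer than half of the edges are clean. A vertex with disagreement at least $1$ prevents at most $D$ edges from being clean. So there are at least $|\calE|/(2D)$ such vertices, and
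\begin{equation}\label{eq:no}
\OPT\ge\big(|\calE|/(2D)\big)^{1/p}.
\end{equation}

\paragraph{The gap.}
The ratio of~\eqref{eq:no} to~\eqref{eq:yes} is $(g+1)/\big(2(6DW)^{1/p}\big)$. This is at least $(g+1)/(2e)$ when $p\ge\ln K$, including $p=\infty$. There is an absolute constant $c_1$ such that $\ln K\le c_1g^2\ln g$. Given $q=\min\{p,\ln(1/\alpha)\}\ge q_0$, choose the largest integer $g$ with $c_1g^2\ln g\le q$. Then $\alpha\le1/K$, $p\ge\ln K$, and $g=\Omega(\sqrt{q/\ln q})$. Since $g$ is a constant, the reduction takes polynomial time. This proves Theorem~\ref{thm:hard}.\qed

\end{document}
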